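\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\fact}[1]{\smallskip\noindent\textbf{#1.}\ }

\begin{document}
\title{Enhanced bases and Weyl orbits modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynkin and Minchenko proved that every $\Pi$-system in an ADE root system is conjugate to a subset of an enhanced basis, and they determined which isomorphic $\Pi$-systems are conjugate. We give short proofs of both results. The classical types are treated in coordinates. The three exceptional types are treated together by linear algebra in the $E_8$ lattice modulo~2. There an enhanced basis consists of the roots in two complementary isotropic subspaces, and a Weyl orbit is determined by its type and one parity.
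\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Sigma$ be the root system of a complex semisimple Lie algebra and let $W$ be its Weyl group. Conjugacy classes of regular semisimple subalgebras correspond to $W$-orbits of \emph{$\Pi$-systems}, that is, of bases of subsystems of $\Sigma$. Throughout the paper $\Sigma$ is of type ADE and its roots have squared length~2.

Dynkin and Minchenko \cite{DM10} obtained two main results on these orbits. The first says that a canonical enlargement of a basis, the enhanced basis, contains a representative of every orbit. The second reduces conjugacy of $\Pi$-systems to conjugacy of their significant parts and of certain orthogonal subsets, the perfect mosets, and leads to a list of the types that form more than one orbit.

We prove both results in full. For $A_n$ and $D_n$ it suffices to group the coordinates into blocks. For $E_6$, $E_7$ and $E_8$ we reduce the roots modulo~2. By Witt's theorem, only the linear relations between the reduced roots then matter, and all of them lie in a perfect moset. If the moset is small, it carries at most one relation. If it is large, it lies in a set of eight orthogonal roots, and its complement in this set carries at most one relation. The presence of that one relation is the only invariant besides the type.

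\subsection{Organization of the paper}
Section~2 contains a lemma on Dynkin diagrams and the two models of root systems that we use. In Section~3 we describe the enhanced bases and prove Theorem~\ref{rich}, which is Theorem~2.1 of \cite{DM10}. Section~4 does not depend on Section~3. It proves the classification theorems \cite[Theorems 4.1--4.3]{DM10} and the description of orbits \cite[Theorems 4.4--4.7]{DM10}.\footnote{The numbers refer to the arXiv version. The core groups and the graphs of the order between orbits given there are not needed for these theorems, and we do not discuss them.}

Apart from the standard descriptions of the ADE root systems, we use only four textbook facts. They are stated in the Appendix.

\subsection{Historical notes}
Dynkin \cite{Dyn52} classified $\Pi$-systems by repeatedly deleting nodes from extended diagrams, a procedure that goes back to Borel and de Siebenthal, and decided conjugacy by computation. Oshima \cite{Osh07} recovered and refined the classification by a recursion on orthogonal complements. Douglass, Pfeiffer and R\"ohrle \cite{DPR13} used parabolic closures, with computer calculations in the exceptional types. The description of the classical types by blocks is well known and appears in their paper.

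Enhanced bases, perfect mosets, tags and parities come from \cite{DM10}, as does the idea that a perfect moset controls a $\Pi$-system. The first result is derived there from Dynkin's procedure. The second rests on a Reduction Lemma, on the computation of the stabilizers of maximal orthogonal sets, and on several inductions over orthogonal complements. None of these steps is needed here.

The reduction of $E_8$ modulo 2 is classical; see \cite{Bou02,Bea22}, and \cite{Pur08} for related models. Serre \cite{Ser22} uses it to study orthogonal sets of roots. For such sets, the passage to the complement in a maximal orthogonal set occurs in both \cite{DM10} and \cite{Ser22}. Our contribution is to describe enhanced bases by isotropic subspaces and to make the passage to the complement work for arbitrary $\Pi$-systems.

\subsection{Basic diagrams}
The \emph{diagram} of a set of roots has a bond between any two non-orthogonal roots, which are called \emph{neighbors}. Two $\Pi$-systems are \emph{isomorphic} if their diagrams are. The simple roots $\alpha_1,\dots,\alpha_8$ of $E_8$ are numbered as in \cite{Bou02}:
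\[
\begin{array}{ccccccccccccc}
1&-&3&-&4&-&5&-&6&-&7&-&8\\
&&&&|\\
&&&&2
\end{array}
\]
Let $\theta$ be the highest root. The system $E_7$, with basis $\alpha_1,\dots,\alpha_7$, consists of the roots orthogonal to $\theta$. The system $E_6$, with basis $\alpha_1,\dots,\alpha_6$, consists of the roots orthogonal to $\theta$ and $\alpha_8$.

\section{Mosets and projective roots}
By \ref{bases}, two $\Pi$-systems are conjugate as soon as the subsystems they generate are conjugate. So we may ignore signs and work with \emph{projective roots} $\pm\alpha$.

\subsection{Perfect mosets}
\begin{defn}
Color each component of a $\Pi$-system $\Lambda$ in two colors so that neighbors get different colors, and select the larger color class (either one in case of a tie). The union $O$ of the selected classes is a \emph{perfect moset} of $\Lambda$, and $|O|$ is the \emph{charge} of $\Lambda$. The \emph{significant part} of $\Lambda$ is the union of its components of types $A_{2m-1}$. If this is all of $\Lambda$, then $\Lambda$ is \emph{significant}.
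\end{defn}

A significant system has only one perfect moset. Call $Y\subset\Lambda$ \emph{even} if every node of $\Lambda$ has an even number of neighbors in $Y$. Equivalently, the sum of $Y$ has an even inner product with every root of $\Lambda$.

\begin{lem}\label{even}
Every even subset of $\Lambda$ lies in $O$. The set $O$ itself is even if and only if $\Lambda$ is significant.
\end{lem}

\begin{proof}
We may assume that $\Lambda$ is connected and $|\Lambda|\ge2$. Put $O'=\Lambda\setminus O$. If $Y$ is even, so are $Y\cap O$ and $Y\cap O'$.

A nonempty even set $Y$ of one color contains two ends of the tree $\Lambda$. Indeed, take a longest path which begins and finishes in $Y$ and has every second node in $Y$. If an extreme node had a neighbor off the path, this neighbor would have a second neighbor in $Y$, and the path could be prolonged.

Since $\Lambda$ has at most three ends, $O$ and $O'$ cannot both contain nonempty even sets. Such sets are the linear relations among the rows and among the columns of the $O\times O'$ adjacency matrix over $\F_2$. As $|O|\ge|O'|$, dependent columns would imply dependent rows. Hence $O'$ contains no nonempty even set.

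The set $O$ is even exactly when every node of $O'$ has two neighbors. This fails in types $D$ and $E$, where the branching node is adjacent to an end and one of the two lies in $O'$. For a chain it means that both ends lie in $O$, that is, $|\Lambda|$ is odd.
\end{proof}

\subsection{Blocks}
The roots of $A_{n-1}$ are $e_i-e_j$, and those of $D_n$, $n\ge4$, are $\pm e_i\pm e_j$, where $i\ne j$. Let $\Psi$ be the subsystem generated by $\Lambda$. Join $i$ and $j$ if some root of $\Psi$ involves both. The components of this graph on $\{1,\dots,n\}$ are the \emph{blocks} of $\Lambda$.

After changing the signs of some coordinates (none for $A_{n-1}$), $\Psi$ contains the roots $e_i-e_j$ along a spanning tree of each block $I$. Being stable under its own reflections, it then contains all $e_i-e_j$ with $i,j\in I$, and either none or all of the $\pm(e_i+e_j)$. In the first case $I$ is \emph{thin} and contributes $A_{|I|-1}$. In the second it is \emph{thick} and contributes $D_{|I|}$, where $D_2=2A_1$ and $D_3=A_3$. Singletons count as thin.

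For $D_n$, let $G$ be the group of all signed permutations; $W$ consists of those with an even number of sign changes. For $A_{n-1}$ put $G=W$. We have shown:

\fact{2.2.A} The $G$-orbit of $\Lambda$ is determined by the sizes of its thin and of its thick blocks.

\subsection{Reduction modulo 2}
Let $Q$ be the root lattice of $E_8$. The space $V=Q/2Q$ carries the quadratic form $q(v)=\frac12(v,v)\bmod 2$ and the nondegenerate alternating form
\[
(u,v)=q(u+v)+q(u)+q(v).
\]
By \ref{mod2}, the projective roots of $E_8$ are the 120 vectors with $q=1$. We call them the roots of $V$. Two of them are neighbors if and only if $(u,v)=1$.

We write $\sn Y$ for the span and $s(Y)$ for the sum of a set $Y\subset V$. An \emph{isometry} is a linear bijection preserving $q$. A subspace is \emph{isotropic} if $(\cdot,\cdot)$ vanishes on it. Such a subspace has dimension at most 4, and $q$ is linear on it.

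Denote by $[ij\dots]$ the class of $\alpha_i+\alpha_j+\cdots$. The classes of $\theta$ and $\alpha_8$ are the neighbors $z=[257]$ and $y=[8]$. Put
\[
K=\emptyset,\quad\{z\},\quad\{z,y\}\qquad\text{for}\qquad \Sigma=E_8,\quad E_7,\quad E_6.
\]

\begin{prop}\label{criterion}
An isometry between subspaces of $V$ that fixes each element of $K$ is induced by an element of the Weyl group of $\Sigma$.
\end{prop}

\begin{proof}
By \ref{witt} and \ref{mod2} it is induced by some $w\in W(E_8)$. This $w$ multiplies those of $\theta,\alpha_8$ that represent $K$ by a sign, and the sign is common because $(\theta,\alpha_8)\neq0$. Since $-1\in W(E_8)$ acts trivially on $V$, we may assume that $w$ fixes them. Now apply \ref{stab}.
\end{proof}

Regard a $\Pi$-system $\Lambda\subset\Sigma$ with a perfect moset $O$ as a subset of $V$, and put
\begin{equation}\label{LN}
L=\Lambda\cup K,\qquad N=O\cup(K\cap\{z\}),\qquad N'=L\setminus N.
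\end{equation}
The diagram of $L$ is a Dynkin diagram with perfect moset $N$. A subset of $L$ with zero sum is even, so Lemma~\ref{even} gives:

\fact{2.3.A} Every linear relation in $L$ involves only elements of $N$. In other words, $N'$ is independent and $\sn N\cap\sn{N'}=0$.

\smallskip
If $N\ne\emptyset$, the set $M$ of all roots in the isotropic space $\sn N$ is the affine hyperplane $q=1$. Hence $|M|\le8$, and:

\fact{2.3.B} If $|N|\ge5$, then $\dim\sn N=4$, $|M|=8$ and $s(M)=0$.

\fact{2.3.C} A nonempty subset of $M$ with zero sum has 4 or 8 elements.

\smallskip
Indeed, its size is even because $q$ is linear. Size 2 is impossible, and therefore so is size 6, by passing to the complement in $M$.

\section{Enhanced Dynkin diagrams}
\subsection{Completion}
\begin{defn}
A set of roots $\Phi=-\Phi$ is \emph{complete} if, along with each $\Pi$-system of type $D_4$ with branching node $\gamma$ and ends $\beta_1,\beta_2,\beta_3$, it contains the root
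\begin{equation}\label{rule}
\beta_1+\beta_2+\beta_3+2\gamma.
\end{equation}
The smallest complete set containing a given basis of $\Sigma$ is an \emph{enhanced basis}. The diagram of its projective roots is the \emph{enhanced Dynkin diagram}.
\end{defn}

Any four projective roots with the diagram $D_4$ form such a $\Pi$-system for a suitable choice of signs. Modulo 2, the new root \eqref{rule} is the sum of the three ends. Consider the complementary isotropic subspaces
\[
U=\sn{[2],[3],[5],[7]},\qquad U'=\sn{[1],[4],[6],[8]}.
\]

\begin{prop}\label{enh}
The following sets $\Phi$ are enhanced bases:
\begin{itemize}
\item for $A_{n-1}$, the roots $\pm(e_{i+1}-e_i)$;
\item for $D_n$, the same roots together with $\pm(e_i+e_{i+1})$ for odd $i<n$;
\item for $E_6$, $E_7$, $E_8$, the roots of $\Sigma$ whose classes lie in $U\cup U'$.
\end{itemize}
\end{prop}

\begin{proof}
For $A_{n-1}$ there is no $D_4$ to extend.

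For $D_n$, the only nodes of $\Phi$ with three orthogonal neighbors are $e_{i+1}-e_i$ with $i$ even and $i+2\le n$. The neighbors are $e_i\pm e_{i-1}$ and $e_{i+2}\pm e_{i+1}$, and \eqref{rule} applied to any three gives the fourth. So $\Phi$ is complete, and it is obtained from the basis $e_1+e_2,\,e_2-e_1,\dots,e_n-e_{n-1}$ by adding $e_3+e_4,\,e_5+e_6,\dots$ in turn.

For $E_n$, the three ends of a $D_4$ in $U\cup U'$ lie in the subspace that does not contain the branching node, and so does their sum. Thus $\Phi$ is complete. The roots in $U$ or $U'$ are the sums of one or three generators. Those which are not simple are reached from the basis as follows.
\[
\begin{array}{c|c|c|c}
\text{first system containing it}&\text{new root}&\text{branching node}&\text{ends}\\ \hline
E_6&{[235]}&[4]&[2],[3],[5]\\
E_6&{[146]}&[235]&[1],[4],[6]\\
E_7&{[237]}&[6]&[5],[7],[235]\\
E_7&{[357]}&[146]&[2],[7],[235]\\
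E_8&{[257]}&[8]&[7],[237],[357]\\
E_8&{[148]}&[7]&[6],[8],[146]\\
E_8&{[168]}&[237]&[1],[6],[8]\\
E_8&{[468]}&[357]&[1],[8],[146]
\end{array}
\]
Each row uses only simple roots of the system named in it and roots from earlier rows.
\end{proof}

\subsection{$\Pi$-systems in an enhanced basis}
\begin{thm}\label{rich}
Every $\Pi$-system $\Lambda$ has a conjugate inside an enhanced basis.
\end{thm}

\begin{proof}
We may assume that $\Sigma$ is irreducible and $\Lambda\neq\emptyset$.

\emph{Types $A$ and $D$.} Use $G$ to turn the blocks into intervals, with the thick blocks of even size placed first, and to make every block contain its roots $e_{i+1}-e_i$. Every thick block then begins or finishes with a pair $i,i+1$ where $i$ is odd. So the subsystem has a basis in $\Phi$, and $g(\Lambda)\subset\Phi$ for some $g\in G$. For $D_n$, the set $\Phi$ is stable under the change of sign of $e_1$, so $g$ can be taken in $W$.

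\emph{Type $E$.} Put $A=\sn N$ and $B=\sn{N'}$. If $B=0$, replace it by the span of a root outside $A$. By 2.3.A, $A$ and $B$ are isotropic subspaces with zero intersection, and each contains a root.

We enlarge them, keeping these properties, until both have dimension~4. If $\dim A<4$, then $A^\perp\not\subset A+B$, for otherwise $A^\perp=A+(B\cap A^\perp)$ would be isotropic of dimension greater than 4. So we can add to $A$ a vector of $A^\perp$ outside $A+B$. The same applies to $B$. Now $V=A\oplus B$, and $B$ is dual to $A$.

Let $x\in A$ be the nonzero vector such that $q(b)=(x,b)$ on $B$. Then
\[
q(a+b)=q(a)+(a+x,b)\qquad(a\in A,\ b\in B).
\]
Each of the 15 cosets $a+B$ with $a\neq x$ therefore contains 8 roots. This accounts for all 120 roots, so $q(x)=0$.

Choose neighboring roots $a_0\in A$ and $b_0\in B$, with $a_0=z$ if $z\in K$ and $b_0=y$ if $y\in K$. This is possible because the two nonzero linear forms $q$ and $(a_0,\cdot)$ on $B$ take the value 1 at a common point. The linear forms $q$ and $(\cdot,b_0)$ on $A$ take the values $0,1$ at $x$ and $1,1$ at $a_0$. Hence $A$ has a basis $x,a_0,a_1,a_2$ such that both forms vanish at $a_1$ and $a_2$.

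In this basis and the dual basis of $B$, the coordinates of $b_0$ and the expression for $q$ are completely determined. The same construction applies to $U,U',z,y$ in place of $A,B,a_0,b_0$. Matching the bases gives an isometry of $V$ which fixes each element of $K$ and carries $\Lambda\subset A\cup B$ into $U\cup U'$. Propositions~\ref{criterion} and~\ref{enh} finish the proof.
\end{proof}

\section{Classification theorems}
A $\Pi$-system is \emph{normal} if it is conjugate to every $\Pi$-system isomorphic to it, and \emph{special} otherwise.

\begin{thm}\label{main}
Let $\Lambda_1$ and $\Lambda_2$ be isomorphic\footnote{This hypothesis is understood in the statements of \cite{DM10}, whose proofs deal with embeddings of one $\Pi$-system.} $\Pi$-systems in an irreducible $\Sigma$.
\begin{enumerate}
\item[(1)] They are conjugate if and only if their significant parts are conjugate.
\end{enumerate}
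Suppose in addition that $\Sigma$ is not of type $D_n$ with $n\ge7$.
\begin{enumerate}
\item[(2)] If they are not significant, they are conjugate.
\item[(3)] If they are significant, they are conjugate if and only if their perfect mosets are conjugate.
\end{enumerate}
\end{thm}

The ``only if'' assertions are clear, and (1) is a tautology for significant systems. We deduce the rest from complete sets of invariants.

\subsection{Case of $A_n$ and $D_n$}
The \emph{tag} of $\Lambda\subset D_n$ is the pair $(\delta_2,\delta_3)$, where $\delta_k$ is the number of thick blocks of size $k$. Call $\Lambda$ \emph{distinguished} if all its blocks are thin and of even size. In this case $\Lambda$ is significant and the sum of its perfect moset has the form $(\pm1,\dots,\pm1)$. The product of these coordinates is the \emph{sign} of $\Lambda$.

\begin{thm}\label{AD}
In $A_n$ every $\Pi$-system is normal. In $D_n$, isomorphic $\Pi$-systems are conjugate if and only if they have the same tag and, when they are distinguished, the same sign. Changing the sign of one coordinate interchanges the two distinguished orbits of a given type.
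\end{thm}

\begin{proof}
The type, together with the tag in $D_n$, determines the sizes of the thin and thick blocks. By 2.2.A it determines the $G$-orbit, which settles $A_n$. In $D_n$ the tag is invariant under $G$.

If $\Lambda$ is not distinguished, its subsystem is preserved by an element of $G\setminus W$: change the sign of one coordinate in a thick block, or of all coordinates in a thin block of odd size. The $G$-orbit is then a single $W$-orbit. If $\Lambda$ is distinguished, its sign is preserved by $W$ and reversed by $G\setminus W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $A_n$ and $D_n$]
Only $D_n$ needs an argument. The tag depends only on the significant part, and distinguished systems are significant. This gives (1). Now let $n\le6$.

If the tags differ, one of the systems has a thin block of size 4 or two thin blocks of size 2. At most two coordinates remain, so this system is significant. This gives (2).

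The perfect moset of a significant system has $\delta_2+\delta_3$ thick blocks. Suppose that the perfect mosets are conjugate and the tags differ. The system with the larger $\delta_3$ then has the smaller $\delta_2$. It has a thick block of size 3 and two thin blocks of size 2, contrary to $n\le6$. So the tags agree. The signs, if defined, agree because they are computed from the perfect mosets. This gives (3).
\end{proof}

\subsection{Case of $E_6$, $E_7$ and $E_8$}
\begin{defn}
The \emph{parity} of $\Lambda$ is 0 if the sum of its perfect moset has an even inner product with every root of $\Sigma$. Otherwise it is 1.
\end{defn}

By Lemma~\ref{even}, a system that is not significant has parity 1 for every choice of $O$. So the parity is well defined and invariant under $W$.

The roots of $\Sigma$ span the subspace $K^\perp$ of $V$. Its radical $K^\perp\cap\sn K$ is $\{0,z\}$ for $E_7$ and is zero otherwise. In $E_6$ we have $(s(N),y)=1$, so $s(N)\neq0$. Thus, in the notation \eqref{LN},
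\begin{equation}\label{par}
\Lambda\text{ has parity }0\iff s(O)=0\ \text{ or }\ s(N)=0.
\end{equation}
For sets of four elements this is the parity of \cite{DM10}.

\begin{thm}\label{E}
Isomorphic $\Pi$-systems in $E_6$, $E_7$ or $E_8$ are conjugate if and only if they have the same parity.
\end{thm}

\begin{proof}
Let $\Lambda_1,\Lambda_2$ be isomorphic and of the same parity. Choose an isomorphism of diagrams $f:L_1\to L_2$ which is the identity on $K$, and take $O_2=f(O_1)$. By Proposition~\ref{criterion} it suffices to find an isometry $\sn{L_1}\to\sn{L_2}$ that fixes each element of $K$ and carries $\Lambda_1$ onto $\Lambda_2$.

\emph{Suppose $|N_i|\le4$.} By 2.3.A and 2.3.C, the only possible relation in $L_i$ is $s(N_i)=0$ with $|N_i|=4$. For $|N_i|=4$ it holds exactly when the parity is~0: this is \eqref{par}, since either $O_i=N_i$, or $|O_i|=3$ and $s(O_i)\ne0$. So $L_1$ and $L_2$ satisfy the same relations, and $f$ extends linearly to the required isometry.

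\emph{Suppose $|N_i|\ge5$.} Let $M_i$ be the set of eight roots in $X_i=\sn{N_i}$, and put $T_i=M_i\setminus O_i$. Then $|T_i|\le4$, and the only possible relation in $T_i$ is $s(T_i)=0$ with $|T_i|=4$. For $|T_i|=4$ we have $|N_i|=5$, so $s(N_i)\neq0$, while $s(T_i)=s(O_i)$. By \eqref{par} the relation again holds exactly when the parity is~0. Hence every bijection $T_1\to T_2$ extends to a linear bijection $\sn{T_1}\to\sn{T_2}$.

Define the \emph{profile} of $v\in X_1$ to be the list of the numbers $q(v)$ and $(v,b)$, $b\in N_1'$. For $v\in X_2$ use $q(v)$ and $(v,f(b))$. The profile is linear in $v$, and $f:N_1\to N_2$ preserves it. So the two profile maps have the same image. Since $\dim X_1=\dim X_2$, we conclude:
\begin{equation}\label{count}
\text{each profile occurs equally often in $X_1$ and in $X_2$.}
\end{equation}

The profile records $q$, so the same is true of $M_1$ and $M_2$. Removing $O_1$ and $O_2$, which are matched by $f$, we get a bijection $g:T_1\to T_2$ that preserves profiles. If $z\in K$, we can take $g(z)=z$, because $f(z)=z$. Extend $g$ linearly to $\sn{T_1}$.

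As long as the domain of $g$ is a proper subspace of $X_1$, \eqref{count} provides a vector outside the domain and a vector outside the image with the same profile. Extend $g$ linearly by sending the first to the second. We arrive at a linear bijection $g:X_1\to X_2$ that preserves profiles. It carries $M_1$ onto $M_2$ and $T_1$ onto $T_2$, hence $O_1$ onto $O_2$.

By 2.3.A, the maps $g$ on $X_1$ and $f$ on $N_1'$ define a linear bijection $\sn{L_1}\to\sn{L_2}$. It is an isometry because $g$ preserves profiles and each $N_i'$ consists of orthogonal roots. It fixes each element of $K$ and carries $\Lambda_1$ onto $\Lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $E_n$]
Systems that are not significant all have parity~1, which gives (2) and hence (1). The parity is computed from the perfect moset, which gives (3).
\end{proof}

\subsection{Description of the special orbits}
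\begin{thm}\label{list}
There are no special $\Pi$-systems in $E_6$. The special types in $E_7$ and $E_8$ are
\begin{align*}
E_7:&\quad A_5,\ \ A_3+A_1,\ \ 3A_1,\ \ A_5+A_1,\ \ A_3+2A_1,\ \ 4A_1;\\
E_8:&\quad A_7,\ \ A_5+A_1,\ \ 2A_3,\ \ A_3+2A_1,\ \ 4A_1.
\end{align*}
Each of them forms two orbits, one of each parity.
\end{thm}

\begin{proof}
By Theorem~\ref{E} we must find the types that occur with both parities. Such a type is significant and nonempty. By \eqref{par} and 2.3.C its charge is 4 or 8, or else $\Sigma=E_7$ and the charge is 3 or 7. Charges 8 and 7 are excluded, since then $N=M$ and the parity is always 0.

Let $\Lambda$ be significant of charge 4 and parity 1 in $E_6$ or $E_7$. The five elements of $N$ are dependent, so four of them have zero sum. As $s(O)\neq0$, this means that $s(O)=z+p$ for some $p\in O$. In $E_6$ this is impossible, because $y$ is orthogonal to $O$ but not to $z$. In $E_7$, both $z$ and $s(O)$ are orthogonal to $\Lambda$, by Lemma~\ref{even}. Hence so is $p$, and $p$ is a component of type $A_1$.

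Significant types of charge $c$ correspond to partitions of $c$, a part $m$ giving $A_{2m-1}$. We are left with the partitions of 4 for $E_8$, and with the partitions of 3 and the partitions of 4 having a part 1 for $E_7$. These are the types listed.

To realize both parities, use the standard coordinates, in which $E_8\supset D_8$ and $\theta=e_7+e_8$. A vector $(\pm1,\dots,\pm1)$ lies in $2Q$ exactly when it has an even number of minus signs. Each listed type is obtained from the chain $e_1-e_2,\dots,e_7-e_8$ by deleting some of its second, fourth and sixth roots. For $E_7$ we always delete the sixth, and for charge 3 also the seventh. The parity is decided by $s(O)$ for charge 4 and by $s(N)$ for charge 3, and this sum is the class of a vector $(\pm1,\dots,\pm1)$. Changing the sign of $e_1$ preserves $D_8$, $\theta$ and the type, and it reverses the parity.
\end{proof}

\appendix
\section{Appendix}
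\subsection{Basic facts}
\begin{enumerate}
\renewcommand{\theenumi}{A.\arabic{enumi}}
\renewcommand{\labelenumi}{\textbf{\theenumi.}}
\item\label{bases}
The Weyl group of a root system acts transitively on its bases \cite[Theorem 1.4]{Hum90}.

\item\label{stab}
An element of a Weyl group that fixes a set of vectors pointwise is a product of reflections in roots orthogonal to this set \cite[Theorem 1.12]{Hum90}.

\item\label{mod2}
Reduction modulo 2 maps the 120 pairs $\pm\alpha$ of roots of $E_8$ bijectively onto the vectors of $V$ with $q=1$. The group $W(E_8)$ contains $-1$ and maps onto the group of all isometries of $(V,q)$. See \cite[Chapter VI, \S4, Exercise 1]{Bou02} or \cite{Bea22}.

\item\label{witt}
(Witt's theorem.) Let $q$ be a quadratic form on a finite-dimensional space over any field, and suppose that its associated bilinear form is nondegenerate. Then every linear bijection between subspaces that preserves $q$ extends to an isometry of the whole space \cite[Theorem 7.4]{Tay92}.
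\end{enumerate}

\subsection{Notation index}
\begin{flushleft}
$O$: perfect moset of $\Lambda$\\
$G$: group of signed permutations for $D_n$, of permutations for $A_{n-1}$\\
$V$, $q$: the $E_8$ lattice modulo 2 and its quadratic form\\
$\sn Y$, $s(Y)$: span and sum of $Y\subset V$\\
$z$, $y$, $K$: classes of $\theta$ and $\alpha_8$, and the subset of them that cuts out $\Sigma$\\
$L$, $N$, $N'$: the set $\Lambda\cup K$, its perfect moset and the complement of this moset\\
$M$: set of roots in $\sn N$\\
$U$, $U'$: spans of the two color classes of the basis of $E_8$
\end{flushleft}

\begin{thebibliography}{DPR13}
\bibitem[Bea22]{Bea22} A. Beauville, \emph{Reduction mod.\ 2 of del Pezzo lattices}, arXiv:2208.12962.

\bibitem[Bou02]{Bou02} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DPR13]{DPR13} J. M. Douglass, G. Pfeiffer and G. R\"ohrle, \emph{On reflection subgroups of finite Coxeter groups}, Comm. Algebra 41 (2013); arXiv:1101.5893.

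\bibitem[Dyn52]{Dyn52} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik N.S. 30(72) (1952), 349--462.

\bibitem[DM10]{DM10} E. B. Dynkin and A. N. Minchenko, \emph{Enhanced Dynkin diagrams and Weyl orbits}, Transform. Groups 15 (2010); arXiv:0909.2289.

\bibitem[Hum90]{Hum90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Osh07]{Osh07} T. Oshima, \emph{A classification of subsystems of a root system}, arXiv:math/0611904.

\bibitem[Pur08]{Pur08} K. Purbhoo, \emph{Compression of root systems and the $E$-sequence}, Electron. J. Combin. 15 (2008), R115.

\bibitem[Ser22]{Ser22} J.-P. Serre, \emph{Groupes de Coxeter finis: involutions et cubes}, Enseign. Math. 68 (2022); arXiv:2012.03689.

\bibitem[Tay92]{Tay92} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.
\end{thebibliography}
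\end{document}
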